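\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\title{A Short Proof of the Complete Positivity of Rieffel's
  Deformation Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\SP}[1]{\left\langle{#1}\right\rangle}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\D}{\,\mathrm{d}}

\begin{document}

\maketitle

\begin{abstract}
    Kaschek, Neumaier and Waldmann proved that convolution with a
    Gauss function turns each state of a $C^*$-algebra into a
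    continuous field of states on its Rieffel deformation. We give a
    short proof. The convolution is the expectation value of a
    Gaussian unit vector in the very representation which defines the
    deformed norm. It is therefore a completely positive contraction,
    and the theorem follows by density.
\end{abstract}

\noindent
\textbf{Keywords:} Rieffel deformation. Complete positivity. Hilbert
modules. Continuous fields of states.

\noindent
\textbf{MSC (2020):} 46L65, 53D55, 46L08, 81R30.

\tableofcontents

\section{Introduction}
\label{sec:Intro}

Deformation quantization \cite{bffls} describes a quantum system by a
new product on the classical observables, depending on $\hbar$. In the
formal theory this product is a power series. In Rieffel's strict
theory \cite{rieffel}, $\hbar$ is a number: a $C^*$-algebra $\A$ with
an action of a symplectic vector space gives rise to a continuous
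field of $C^*$-algebras $\A(\hbar)$ with $\A(0) = \A$.

Once the observables have been deformed, one wants to know whether
each classical state is a limit of quantum states. Bursztyn and
Waldmann showed this for Hermitian formal star products \cite{bw}, and
Landsman treated a class of strict quantizations by means of coherent
states \cite{landsman93}. For Rieffel's deformation the answer is due
to Kaschek, Neumaier and Waldmann \cite[Thm.~5.4]{knw}: if $S_\hbar$
denotes the average of the action against a suitable Gauss function,
then $\omega \circ S_\hbar$ is a continuous field of states for every
state $\omega$ of $\A$.

Their proof, which is reviewed in \cite{waldmann}, first expands
$S_\hbar(a^* \star_\hbar a)$ into an infinite series of undeformed
squares. It then bounds $S_\hbar$ in the deformed norm, using the
leading term of this series, a star root of the Gauss function and the
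trace property of the integral. A second route to complete positivity
goes through Kasprzak's description of the deformation by crossed
products \cite{kasprzak}. In that picture Bhowmick, Neshveyev and
Sangha \cite[Appendix]{bns} related the Gaussian average to the vacuum
state of the canonical commutation relations, and Neshveyev
\cite[Cor.~2.6]{neshveyev} obtained a whole family of completely
positive averages $\A \longrightarrow \A(\hbar)$. His argument uses an
isomorphism of crossed products, the equivalence of the two pictures
and Takesaki duality. To reverse the direction of the maps one also
needs that $\A$ is a deformation of $\A(\hbar)$.

In this paper we work with the definition of $\A(\hbar)$ alone. This
algebra is given by a representation $L_\hbar$ on a Hilbert
$\A$-module, and we check that
\begin{equation}
    \label{eq:Idea}
    S_\hbar(a) = \SP{\psi_\hbar, L_\hbar(a) \psi_\hbar}
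\end{equation}
for a Gaussian unit vector $\psi_\hbar$. The computation takes one
Fourier transform and the mean value property of the exponential
function. It yields at once the extension of $S_\hbar$ to $\A(\hbar)$,
its complete positivity and the bound $\norm{S_\hbar} \le 1$. Since
the bound is uniform in $\hbar$, the classical limit needs no separate
treatment.

The idea behind \eqref{eq:Idea} has a long history. For the Weyl
calculus, the fact that expectation values in coherent states are
Gaussian averages of the symbol goes back to Husimi \cite{husimi}, see
also \cite{folland}, and we compute as one does for the Bargmann
transform. Moreover, for squares $a^* \star_\hbar a$ the right hand
side of \eqref{eq:Idea} already occurs inside the norm estimate of
\cite[Thm.~4.3]{knw}, after positivity has been obtained from the
series. Our contribution is to prove \eqref{eq:Idea} first, directly
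and for all $a$, which makes the other steps unnecessary. The
concluding density argument is standard and is indicated in
\cite{waldmann}.

The paper is organized as follows: Section~\ref{sec:Setting} states
Rieffel's construction and defines $S_\hbar$. In
Section~\ref{sec:Expectation} we prove \eqref{eq:Idea} and complete
positivity, and in Section~\ref{sec:Fields} we deduce the main
theorem. Section~\ref{sec:Extensions}, which is not needed for that
proof, treats degenerate Poisson structures and algebras without unit.

\section{Rieffel's Deformation and the Operator $S$}
\label{sec:Setting}

As in \cite[Sect.~4]{knw}, let $\A$ be a unital $C^*$-algebra and
$\alpha$ a strongly continuous action by $^*$-automorphisms of a real
vector space $V$ of dimension $2n$. We write $\A^\infty$ for the dense
$^*$-subalgebra of smooth vectors. Let $\theta$ be a symplectic form
on $V$ and $g$ any compatible inner product, i.e.\ $g(u,v) = \theta(u,
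Jv)$ for a complex structure $J$. Then $g + \I\theta$ is a Hermitian
inner product, and an orthonormal basis identifies $V$ with
$\mathbb{C}^n$ in such a way that
\begin{equation}
    \label{eq:Hermitian}
    g(u,v) + \I\theta(u,v) = \cc{u} \cdot v = \sum_j \cc{u}_j v_j.
\end{equation}
We put $|u|^2 = g(u,u)$ and use the Lebesgue measure of
$\mathbb{C}^n$. This is the Haar measure for which $1$ remains the
unit of the deformed product
\begin{equation}
    \label{eq:Product}
    a \star_\hbar b
    =
    \frac{1}{(\pi\hbar)^{2n}} \int_{V \times V}
    \alpha_u(a) \alpha_v(b) \E^{\frac{2\I}{\hbar}\theta(u,v)} \D u \D v,
\end{equation}
defined for $a, b \in \A^\infty$ and $\hbar > 0$ as an oscillatory
integral.

Let us recall how the norm is defined. The Schwartz space
$\mathcal{S}(V, \A)$ with the inner product $\SP{f, f'} = \int_V
f(x)^* f'(x) \D x$ completes to a right Hilbert $\A$-module
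$\mathcal{E}$, see \cite{lance} for this notion. An element $a \in
\A^\infty$ acts on $f \in \mathcal{S}(V, \A)$ by deformed left
multiplication with the function $x \mapsto \alpha_x(a)$, that is
\begin{equation}
    \label{eq:L}
    (L_\hbar(a) f)(x)
    =
    \frac{1}{(\pi\hbar)^{2n}} \int_V \alpha_{x+u}(a)
    \left(
        \int_V f(x+v) \E^{\frac{2\I}{\hbar}\theta(u,v)} \D v
    \right) \D u.
\end{equation}
The bracket is a Schwartz function of $u$, so both integrals converge
absolutely. For this form of the product see the computation preceding
\cite[Prop.~3.1]{rieffel}, or \cite[Sect.~1]{neshveyev}. By
\cite[Chap.~4]{rieffel}, $L_\hbar$ is a $^*$-representation of
$(\A^\infty, \star_\hbar)$ by bounded adjointable operators on
$\mathcal{E}$. The $C^*$-algebra $\A(\hbar)$ is defined as the
completion of $\A^\infty$ in the norm $\norm{a}_\hbar =
\norm{L_\hbar(a)}$. In particular, $L_\hbar$ extends to an isometric
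$^*$-representation of $\A(\hbar)$. We set $\A(0) = \A$.

\begin{definition}[The operator $S_\hbar$]
    For $a \in \A$ and $\hbar > 0$ let
    \begin{equation}
        \label{eq:S}
        S_\hbar(a) = \int_V G_\hbar(u) \alpha_u(a) \D u
        \quad \textrm{with} \quad
        G_\hbar(u) = \frac{1}{(\pi\hbar)^n} \E^{-\frac{|u|^2}{\hbar}},
    \end{equation}
    and let $S_0(a) = a$.
\end{definition}

\begin{lemma}
    \label{lemma:Constant}
    For each $a \in \A$ the map $\hbar \mapsto S_\hbar(a) \in \A$ is
    norm continuous on $[0, \infty)$.
\end{lemma}
\begin{proof}
    For all $\hbar \ge 0$ we have $S_\hbar(a) = \int_V G_1(u)
    \alpha_{\sqrt{\hbar} u}(a) \D u$. The integrand is continuous in
    $\hbar$ and has norm $G_1(u) \norm{a}$, so dominated convergence
    applies.
\end{proof}

\section{The Operator $S$ as an Expectation Value}
\label{sec:Expectation}

Fix $\hbar > 0$ and consider the Gauss function
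\begin{equation}
    \psi_\hbar(x)
    = \left(\frac{2}{\pi\hbar}\right)^{n/2} \E^{-\frac{|x|^2}{\hbar}},
\end{equation}
regarded as an element of $\mathcal{S}(V, \A)$ by means of the unit of
$\A$. It satisfies $\SP{\psi_\hbar, \psi_\hbar} = 1$, and the usual
formula for its Fourier transform reads
\begin{equation}
    \label{eq:Fourier}
    \int_V \psi_\hbar(v) \E^{\frac{2\I}{\hbar}\theta(u,v)} \D v
    = (\pi\hbar)^n \psi_\hbar(u),
\end{equation}
since $\theta(u,v) = g(\I u, v)$ and $|\I u| = |u|$.

\begin{lemma}
    \label{lemma:Key}
    For $a \in \A^\infty$ we have $S_\hbar(a) = \SP{\psi_\hbar,
      L_\hbar(a) \psi_\hbar}$.
\end{lemma}
\begin{proof}
    We insert \eqref{eq:Fourier} into \eqref{eq:L} and substitute $y =
    x + u$. As $-|y-x|^2 + 2\I\theta(x,y) = -|x|^2 - |y|^2 + 2\cc{x}
    \cdot y$ by \eqref{eq:Hermitian}, this gives
    \begin{align}
        (L_\hbar(a) \psi_\hbar)(x)
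        &=
        \frac{1}{(\pi\hbar)^n} \int_V
        \psi_\hbar(u) \E^{\frac{2\I}{\hbar}\theta(x,u)}
        \alpha_{x+u}(a) \D u
        \label{eq:First} \\
        &=
        \psi_\hbar(x) \int_V
        \E^{\frac{2}{\hbar} \cc{x} \cdot y} G_\hbar(y) \alpha_y(a) \D y.
        \label{eq:Second}
    \end{align}
    Now multiply by $\psi_\hbar(x)$ and integrate over $x$. The
    integrand has norm $(\pi\hbar)^{-n} \psi_\hbar(x) \psi_\hbar(y-x)
    \norm{a}$, so Fubini's theorem yields
    \[
    \SP{\psi_\hbar, L_\hbar(a) \psi_\hbar}
    =
    \int_V
    \left(
        \int_V \E^{\frac{2}{\hbar} \cc{x} \cdot y} \psi_\hbar(x)^2 \D x
    \right)
    G_\hbar(y) \alpha_y(a) \D y.
    \]
    The bracket equals $1$: the probability measure $\psi_\hbar(x)^2
    \D x$ is invariant under the rotations $x \mapsto \E^{\I t} x$,
    and the mean of $\E^{\frac{2}{\hbar} \cc{x} \cdot y}$ over these
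    rotations is $\E^0 = 1$.
\end{proof}

\begin{theorem}[Complete positivity of $S_\hbar$]
    \label{theorem:CP}
    The restriction of $S_\hbar$ to $\A^\infty$ extends uniquely to a
    unital, completely positive contraction $S_\hbar: \A(\hbar)
    \longrightarrow \A$.
\end{theorem}
\begin{proof}
    For $a \in \A(\hbar)$ put $S_\hbar(a) = \SP{\psi_\hbar, L_\hbar(a)
      \psi_\hbar}$. This is an extension by Lemma~\ref{lemma:Key}, it
    is unital by \eqref{eq:S}, and $\norm{S_\hbar(a)} \le
    \norm{a}_\hbar$ by the Cauchy--Schwarz inequality. Uniqueness
    follows from the density of $\A^\infty$. Finally, for finitely
    many $a_j \in \A(\hbar)$ and $b_j \in \A$ we have
    \[
    \sum_{i,j} b_i^* S_\hbar(a_i^* \star_\hbar a_j) b_j
    = \SP{f, f} \ge 0,
    \quad \textrm{where} \quad
    f = \sum_j L_\hbar(a_j) \psi_\hbar b_j.
    \qedhere
    \]
\end{proof}

\begin{remark}
    The integral in \eqref{eq:Second} is antiholomorphic in $x$.
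    Parseval's identity for its Taylor series turns $\SP{L_\hbar(a)
      \psi_\hbar, L_\hbar(a) \psi_\hbar}$ into the series of squares
    in \cite[Lemma~3.2]{knw}. That series is established there for
    Fr\'echet algebras as well, and so is the asymptotic expansion of
    $S_\hbar$. We need neither and do not return to them.
\end{remark}

\section{Continuous Fields of States}
\label{sec:Fields}

Rieffel showed that the algebras $\A(\hbar)$, $\hbar \ge 0$, form a
continuous field in which the constant sections $\hbar \mapsto a \in
\A^\infty$ are continuous \cite[Chaps.~8 and~9]{rieffel}. Let $\Gamma
\subseteq \prod_{\hbar \ge 0} \A(\hbar)$ be its space of continuous
sections. We only use that $\Gamma$ is a vector space containing the
constant sections, and that $\hbar \mapsto \norm{b(\hbar)}_\hbar$ is
continuous for $b \in \Gamma$.

\begin{definition}[Continuous field of states \cite{landsman98}]
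    States $\omega_\hbar$ of $\A(\hbar)$, $\hbar \ge 0$, form a
    continuous field if $\omega_\hbar(b(\hbar))$ depends continuously
    on $\hbar$ for all $b \in \Gamma$.
\end{definition}

\begin{lemma}
    \label{lemma:Sections}
    For each $b \in \Gamma$ the map $\hbar \mapsto S_\hbar(b(\hbar))
    \in \A$ is norm continuous on $[0, \infty)$.
\end{lemma}
\begin{proof}
    Given $\hbar_0 \ge 0$ and $\varepsilon > 0$, choose $a \in
    \A^\infty$ with $\norm{b(\hbar_0) - a}_{\hbar_0} < \varepsilon$.
    Then $\norm{b(\hbar) - a}_\hbar < \varepsilon$ for $\hbar$ near
    $\hbar_0$. All the $S_\hbar$, including $S_0 = \id$, are
    contractions, so for these $\hbar$
    \[
    \norm{S_\hbar(b(\hbar)) - S_{\hbar_0}(b(\hbar_0))}
    \le 2\varepsilon + \norm{S_\hbar(a) - S_{\hbar_0}(a)}.
    \]
    By Lemma~\ref{lemma:Constant} the last term tends to $0$ as $\hbar
    \longrightarrow \hbar_0$.
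\end{proof}

This gives the main theorem of \cite{knw}.

\begin{theorem}[Kaschek, Neumaier, Waldmann]
    \label{theorem:Main}
    Let $\omega$ be a state of $\A$. Then the functionals
    $\omega_\hbar = \omega \circ S_\hbar$, $\hbar \ge 0$, are states
    of $\A(\hbar)$ and form a continuous field with $\omega_0 =
    \omega$.
\end{theorem}
\begin{proof}
    They are positive and unital by Theorem~\ref{theorem:CP}.
    Continuity follows by applying $\omega$ to the map in
    Lemma~\ref{lemma:Sections}.
\end{proof}

\begin{remark}[Matrix algebras]
    By Theorem~\ref{theorem:CP}, applying $S_\hbar$ to each entry
    gives unital positive maps $M_k(\A(\hbar)) \longrightarrow
    M_k(\A)$, and Lemma~\ref{lemma:Sections} holds entry by entry.
    Hence every state of $M_k(\A)$ deforms in the same way into a
    continuous field of states on the algebras $M_k(\A(\hbar))$. This
    is the complete positivity of the deformation in the sense of
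    \cite[Rem.~5.5]{knw}.
\end{remark}

\section{Degenerate Poisson Structures and Algebras without Unit}
\label{sec:Extensions}

The Gauss function was needed only to recognize the particular
operator \eqref{eq:S}. If one just asks for some continuous field of
states through $\omega$, a change of scale suffices, and the Poisson
structure may be degenerate. Let $V = \mathbb{R}^d$ and let $\Theta$
be any real skew-symmetric matrix. Rieffel's field in the direction of
$\Theta$ is defined as before, with \eqref{eq:L} replaced by
\begin{equation}
    \label{eq:LGeneral}
    (L_\hbar(a) f)(x)
    =
    \int_V \alpha_{x + \hbar\Theta u}(a)
    \left( \int_V f(x+v) \E^{2\pi\I u \cdot v} \D v \right) \D u.
\end{equation}
The following maps are counterparts of the averages in
\cite[Cor.~2.6]{neshveyev}.

\begin{proposition}
    Let $\phi$ be a scalar Schwartz function with $\int_V |\phi|^2 =
    1$ and put $\phi_\hbar(x) = \hbar^{-d/4} \phi(x / \sqrt{\hbar})$.
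    Define $S^\phi_\hbar(a) = \SP{\phi_\hbar, L_\hbar(a) \phi_\hbar}$
    for $a \in \A(\hbar)$, $\hbar > 0$, and $S^\phi_0 = \id$. Then
    $\omega \circ S^\phi_\hbar$ is a continuous field of states for
    each state $\omega$ of $\A$.
\end{proposition}
\begin{proof}
    For $a \in \A^\infty$, rescaling $x$ and $v$ by $\sqrt{\hbar}$ and
    $u$ by $1 / \sqrt{\hbar}$ gives
    \[
    S^\phi_\hbar(a)
    =
    \int_{V \times V} k(x,u) \,
    \alpha_{\sqrt{\hbar}(x + \Theta u)}(a) \D x \D u,
    \]
    where $k(x,u) = \cc{\phi(x)} \E^{-2\pi\I u \cdot x} \int_V \phi(v)
    \E^{2\pi\I u \cdot v} \D v$. The function $k$ is integrable, with
    integral $\int_V |\phi|^2 = 1$ by Fourier inversion. Thus the
    formula also holds at $\hbar = 0$, and $S^\phi_\hbar(a)$ is
    continuous in $\hbar \ge 0$ by dominated convergence. The proofs
    of Theorem~\ref{theorem:CP}, Lemma~\ref{lemma:Sections} and
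    Theorem~\ref{theorem:Main} now apply to $S^\phi_\hbar$.
\end{proof}

Finally, we return to the symplectic case and remove the unit.

\begin{proposition}
    Theorem~\ref{theorem:Main} also holds if $\A$ has no unit.
\end{proposition}
\begin{proof}
    Fix $\hbar > 0$. The map $W: \A \longrightarrow \mathcal{E}$, $Wb
    = \psi_\hbar b$, is an isometry with adjoint $W^*f = \int_V
    \psi_\hbar f$. The computation of Lemma~\ref{lemma:Key} shows $W^*
    L_\hbar(a) W b = S_\hbar(a) b$ for $a \in \A^\infty$. So $S_\hbar$
    again extends to a completely positive contraction $\A(\hbar)
    \longrightarrow \A$, and Lemma~\ref{lemma:Sections} remains valid.

    It remains to check that $\norm{\omega_\hbar} = 1$. Let
    $(e_\lambda)$ be an approximate unit of $\A$ and $a_\lambda =
    \int_V G_1(u) \alpha_u(e_\lambda) \D u \in \A^\infty$. Each
    derivative of $y \mapsto \alpha_y(a_\lambda)$ is bounded uniformly
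    in $y$ and $\lambda$, and $\alpha_y(a_\lambda) b \longrightarrow
    b$ locally uniformly in $y$ for $b \in \A$. By \eqref{eq:First}
    and \eqref{eq:Fourier}, the functions $L_\hbar(a_\lambda) W b$
    converge locally uniformly to $Wb$. Integration by parts in
    \eqref{eq:First} shows that they decay rapidly, uniformly in
    $\lambda$, so they converge in $\mathcal{E}$. Hence $Wb$ lies in
    the closure of $L_\hbar(\A(\hbar)) \mathcal{E}$, and an
    approximate unit $(c_\mu)$ of $\A(\hbar)$ satisfies
    $L_\hbar(c_\mu) W b \longrightarrow W b$. Applying $W^*$ gives
    $S_\hbar(c_\mu) b \longrightarrow b$ for all $b \in \A$, whence
    $\omega_\hbar(c_\mu) \longrightarrow 1$.
\end{proof}

\end{document}
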